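\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ud}{\underline{d}}
\newcommand{\od}{\overline{d}}
\newcommand{\uR}{\underline{R}}
\newcommand{\oR}{\overline{R}}

\begin{document}

\title{Dimension and hitting time in polynomially mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if correlations of Lipschitz observables decay like $n^{-p}$ and the invariant measure has dimension $d$, then the hitting time $\tau_r(x,y)$ of the ball $B(y,r)$ satisfies
\[
\lim_{r\to0}\frac{\log\tau_r(x,y)}{-\log r}=d
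\]
for almost every $x,y$ as soon as $p\ge 1+2/d$. This threshold is optimal. For all $p$ and $d$ we find the best upper bound for the hitting time exponent: it is $\max\{d,\frac{d+2}{p}\}$ at typical targets and $\max\{d+\frac{d+1}{p},\frac{2d+2}{p}\}$ at arbitrary targets.

The method also gives a strong Borel-Cantelli lemma which needs no assumption on short returns.
\end{abstract}

\section{Introduction}

Let $(X,T,\mu)$ be an ergodic system on a metric space and let $y\in X$ be a target. A typical orbit spends a fraction $\mu(B(y,r))$ of its time in the ball $B(y,r)$. If these visits are not too clustered, the time $\tau_r(x,y)$ of the first one should be about $1/\mu(B(y,r))$. When $\mu$ has local dimension $d$ at $y$, this suggests the logarithm law
\begin{equation}\label{law}
\lim_{r\to0}\frac{\log\tau_r(x,y)}{-\log r}=d\qquad\text{for almost every }x.
\end{equation}
The lower bound holds in every system. The upper bound fails for some smooth mixing maps \cite{GP}, so the speed of mixing matters.

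Galatolo \cite{G2} proved (\ref{law}) at every $y$ where $d$ exists, assuming that correlations of Lipschitz observables decay faster than any power (see \cite{G3} for more general targets). Suppose now that they decay only like $n^{-p}$. The best estimate known to us is due to Galatolo and Peterlongo \cite{GP}: under a regularity assumption on $\mu$, the upper limit in (\ref{law}) is at most
\[
d+\frac{2d+2}{p}.
\]
This gives (\ref{law}) for no finite $p$. There is a real obstruction at special targets, such as the neutral fixed point of an intermittent map, where $p$ can be arbitrarily large (see \cite{HNPV}). Galatolo, Rousseau and Saussol \cite{GRS} found polynomially mixing skew products in which (\ref{law}) fails at typical targets too. Two questions arise. Does some finite $p$ force (\ref{law}) at typical targets? What is the worst hitting time exponent compatible with given $p$ and $d$?

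In this paper we answer both. At almost every target the exponent is at most $\max\{d,(d+2)/p\}$, so (\ref{law}) holds whenever $p\ge1+2/d$ (theorem \ref{main}, which does not require the dimension to exist). At every target where $d$ exists, the exponent is at most $\max\{d+(d+1)/p,(2d+2)/p\}$ (theorem \ref{every}). Letting $p\to\infty$ in this bound recovers the theorem of \cite{G2}. Both bounds are optimal for all $p,d>0$ (theorem \ref{sharp}).

As in \cite{G2}, we estimate the variance of the number of visits to a ball. The new point at typical targets is that decay of correlations improves when it is localized: for observables supported in a typical ball $B$ one gains, on average in time, a factor $\mu(B)$. This follows from the classical use of random signs to extract the diagonal of a bilinear form, together with a maximal inequality. Collet \cite{C} used a maximal inequality in a similar way to control short returns to typical balls. Close returns were estimated through decay of correlations, under stronger hypotheses, in \cite{S,RS,KKP}. Two of our examples are stationary processes with long waiting times. Such processes, without regard to the rate of mixing, were constructed by Shields \cite{Sh}.

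The same estimates give the strong Borel-Cantelli property for \emph{all} decreasing sequences of balls with divergent sum of measures, around almost every center (theorem \ref{sbc}). For an absolutely continuous measure in dimension $d$ it is enough that $p>1+2/d$. Earlier results based on Lipschitz decay of correlations require a lower bound on the growth of that sum \cite{G2,HNPV,L}, or a hypothesis on short returns \cite{HNPV,HNT}. A hypothesis of the latter kind is verified at almost every point of a smooth exponentially mixing system in \cite{DFL}.

\section{Dimension and waiting time}

Throughout, $X$ is a separable metric space, $\mu$ is a Borel probability measure and $T:X\to X$ is a measurable map preserving $\mu$. Balls are open. We put $\tau_r(x,y)=\inf\{n\ge1:T^nx\in B(y,r)\}$ and
\[
\oR(x,y)=\limsup_{r\to0}\frac{\log\tau_r(x,y)}{-\log r},\qquad
\od_\mu(y)=\limsup_{r\to0}\frac{\log\mu(B(y,r))}{\log r}.
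\]
The corresponding lower limits are $\uR(x,y)$ and $\ud_\mu(y)$. If $\ud_\mu(y)=\od_\mu(y)$, the common value is written $d_\mu(y)$. By monotonicity, all these limits can be computed along a geometric sequence of radii. The following bounds need no mixing.

\begin{theorem}[\cite{G1}]\label{lower}
For each $y$, the inequalities $\uR(x,y)\ge\ud_\mu(y)$ and $\oR(x,y)\ge\od_\mu(y)$ hold for $\mu$-almost every $x$.
\end{theorem}

Write $\|\phi\|=\sup|\phi|+\mathrm{Lip}(\phi)$ and $C_n(\phi,\psi)=\int\phi\circ T^n\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu$.

\begin{definition}
The system has decay of order $p>0$ if there is $C_*$ such that
$|C_n(\phi,\psi)|\le C_*\|\phi\|\|\psi\|n^{-p}$ for all $n\ge1$ and all bounded Lipschitz $\phi,\psi$.
\end{definition}

Such a system is mixing, because bounded Lipschitz functions are dense in $L^2(\mu)$. We can now state the main results.

\begin{theorem}\label{main}
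Suppose that the system has decay of order $p$. For $\mu$-almost every $y$ with $\od_\mu(y)<\infty$, writing $\ud=\ud_\mu(y)$ and $\od=\od_\mu(y)$, we have for $\mu$-almost every $x$
\begin{align*}
\uR(x,y)&\le\max\Big\{\ud,\ \frac{\ud+2}{p}\Big\},\\
\oR(x,y)&\le\max\Big\{\od,\ \od-\ud+\frac{\ud+2}{p},\ \frac{\od+2}{p}\Big\}.
\end{align*}
In particular, if $p\ge1+2/\ud$ then $\uR(x,y)=\ud$ and $\oR(x,y)=\od$.
\end{theorem}

\begin{theorem}\label{every}
Suppose that the system has decay of order $p$. For each $y$ at which $d=d_\mu(y)$ exists, and for $\mu$-almost every $x$,
\[
\oR(x,y)\le\max\Big\{d+\frac{d+1}{p},\ \frac{2d+2}{p}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $d,p,\epsilon>0$. In each of the following cases there is a system on a compact metric space which has decay of order $p$ and the stated property.
\begin{enumerate}
\item[(i)] If $p<1+2/d$: for almost every $y$ we have $d_\mu(y)=d$ and $\uR(x,y)\ge\frac{d+2}{p}-\epsilon$ for almost every $x$.
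\item[(ii)] If $p\le1+1/d$: for some $y$ we have $d_\mu(y)=d$ and $\uR(x,y)\ge\frac{2d+2}{p}-\epsilon$ for almost every $x$.
\item[(iii)] If $p\ge1+1/d$: for some $y$ we have $d_\mu(y)=d$ and $\oR(x,y)=d+\frac{d+1}{p}$ for almost every $x$.
\end{enumerate}
In (i) and (ii) the map is a one-sided shift on a finite alphabet with a standard metric, hence Lipschitz. In (iii) it is a homeomorphism.
\end{theorem}

We remark that $\od_\mu<\infty$ almost everywhere if $X\subset\mathbb R^D$. Observables which are H\"older with exponent $\alpha$ are covered by using the distance $\dist^\alpha$, and the threshold becomes $1+2\alpha/d$. We do not know whether the second bound of theorem \ref{main} is optimal when $\ud<\od$ and $p<1+2/\ud$, nor whether the bounds improve for smooth volume preserving maps.

Theorem \ref{sharp} is proved in section \ref{examples}. In the rest of this section we assume decay of order $p$. The letter $C$ denotes constants which may depend on the target and on fixed parameters, but not on radii or times. We begin with four lemmas. For $B\subset X$ let
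\[
\Phi_n(B)=\sup\{|C_n(\phi,\psi)|:\ \|\phi\|,\|\psi\|\le1,\ \phi=\psi=0\text{ outside }B\}.
\]

\begin{lemma}\label{signs}
If the sets $B_i$ are pairwise disjoint, then $\sum_i\Phi_n(B_i)\le9C_*n^{-p}$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Take $\phi_i,\psi_i$ as in the definition of $\Phi_n(B_i)$. After changing the sign of $\phi_i$ if necessary, $C_n(\phi_i,\psi_i)\ge0$. Let $\varepsilon_i=\pm1$ be independent fair signs and put $\phi=\sum\varepsilon_i\phi_i$, $\psi=\sum\varepsilon_i\psi_i$. At each point at most one summand is nonzero. Hence these functions are bounded by $1$ and are $2$-Lipschitz, so $|C_n(\phi,\psi)|\le9C_*n^{-p}$. The average of $C_n(\phi,\psi)$ over the signs is $\sum_iC_n(\phi_i,\psi_i)$.
\end{proof}

Put $\lambda=1$ if $X$ is a subset of a Euclidean space or of a compact Riemannian manifold, and $\lambda=5$ otherwise.

\begin{lemma}\label{maximal}
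Let $\Psi\ge0$ be a function of balls such that $\sum_i\Psi(B_i)\le M$ for every disjoint family. For almost every $y$ there is $C$ such that $\Psi(B(y,r))\le C\mu(B(y,\lambda r))$ for all $r\le1$.
\end{lemma}

\begin{proof}
Let $E_t$ be the set of $y$ for which some $r_y\le1$ satisfies $\Psi(B(y,r_y))>t\mu(B(y,\lambda r_y))$. If $\lambda=5$, the $5r$-covering lemma gives a countable disjoint family of these balls whose fivefold enlargements cover $E_t$. So $E_t$ has outer measure at most $M/t$. If $\lambda=1$, the Besicovitch theorem covers $E_t$ by a bounded number of disjoint families of these balls, and we get $CM/t$. (For both covering theorems see \cite[\S2.8]{F}.) Now let $t\to\infty$.
\end{proof}

For $r<r'$ let $\phi^y_{r,r'}$ be the function which equals $1$ on $B(y,r)$, vanishes outside $B(y,r')$ and is affine in $\dist(\cdot,y)$ in between. Its norm is at most $2/(r'-r)$ when $r'-r\le1$. For $0\le s<S$ and $0<r_0<1$ let
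\[
G=G(s,S,r_0)=\{y:\ r^S\le\mu(B(y,r))\le r^s\text{ for all }r\le r_0\}.
\]
The next lemma bounds close returns without any regularity of $T$.

\begin{lemma}\label{returns}
For each such $G$ and each $\epsilon>0$ there is $C$ such that, for all $\rho\le1$ and $n\ge1$,
\[
\mu\{x:\dist(x,G)<\rho,\ \dist(x,T^nx)<\rho\}\le C\rho^{-\epsilon}(\rho^s+\rho^{-2}n^{-p}).
\]
\end{lemma}

\begin{proof}
It is enough to treat small $\rho$. Fix $\eta\in(0,1)$ with $\eta s<\epsilon$, and put $K=21^{2S/\eta}$, $J=\lfloor\eta\log_{21}(1/\rho)\rfloor$, $R_j=21^j\rho$. Then $R_J\le\rho^{1-\eta}$, and $K^J\rho^S>1$ for small $\rho$. Hence $G$ is the union over $0\le j<J$ of the sets
\[
G_j=\{y\in G:\mu(B(y,21R_j))\le K\mu(B(y,R_j))\}.
\]
Fix $j$, write $R=R_j$, and take a maximal $2R$-separated set $\{y_i\}\subset G_j$. The balls $B(y_i,R)$ are disjoint. If $B(y_l,5R)$ meets $B(y_i,5R)$, then
\[
B(y_l,R)\subset B(y_i,11R)\subset B(y_l,21R),
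\]
so $\mu(B(y_l,R))\ge\mu(B(y_i,11R))/K$. For each $i$ there are therefore at most $K$ such indices $l$, including $i$. By greedy colouring, the balls $B_i=B(y_i,5R)$ split into at most $K$ disjoint families.

If $\dist(x,G_j)<\rho$ and $\dist(x,T^nx)<\rho$, then $x$ and $T^nx$ lie in a common ball $B(y_i,4R)$. Put $\phi_i=\phi^{y_i}_{4R,5R}$. By lemma \ref{signs}, the measure of the set of such $x$ is at most
\[
\sum_i\int\phi_i\circ T^n\,\phi_i\,d\mu\le\sum_i\big(\mu(B_i)^2+4R^{-2}\Phi_n(B_i)\big)
\le K(5R)^s+36KC_*R^{-2}n^{-p}.
\]
Since $\rho\le R\le\rho^{1-\eta}$, summing over $j$ gives the statement.
\end{proof}

\begin{lemma}\label{local}
Fix $s\ge0$ and $b,\epsilon>0$, and put $q=\min\{bs,p-2b\}$. For almost every $y$ such that $\od_\mu(y)<\infty$ and either $s<\ud_\mu(y)$ or $s=0$, there is $C$ such that every ball $B=B(y,r)$ with $r\le1$ satisfies
\begin{align}
\sum_{n\ge1}n^{p-1-\epsilon}\,\Phi_n(B)&\le C\mu(B(y,\lambda r)),\label{long}\\
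\sum_{1\le n\le(2r)^{-1/b}}n^{q-1-\epsilon}\,\mu(B\cap T^{-n}B)&\le C\mu(B(y,\lambda r)).\label{short}
\end{align}
\end{lemma}

\begin{proof}
By lemma \ref{signs}, we can apply lemma \ref{maximal} to the left side of (\ref{long}). This proves (\ref{long}).

The points under consideration are covered by countably many sets $G=G(s,S,r_0)$. Fix one of them and let
\begin{equation}\label{En}
E_n=\{x:\dist(x,G)<n^{-b},\ \dist(x,T^nx)<n^{-b}\}.
\end{equation}
Lemma \ref{returns} gives $\mu(E_n)\le Cn^{-q+\epsilon/2}$. Thus $\Psi(B)=\sum_nn^{q-1-\epsilon}\mu(B\cap E_n)$ is a finite measure, and lemma \ref{maximal} applies to it. If $y\in G$ and $2r\le n^{-b}$, then $B\cap T^{-n}B\subset B\cap E_n$. This proves (\ref{short}).
\end{proof}

Let $\phi=\phi^y_{r/2,r}$. The sum $\sum_{n=1}^N\phi\circ T^n$ vanishes where $\tau_r>N$, so Chebyshev's inequality gives
\begin{equation}\label{cheb}
\mu\{x:\tau_r(x,y)>N\}\le\frac{2}{N(\int\phi\,d\mu)^2}\sum_{n=0}^{N-1}C_n^+(\phi,\phi),
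\end{equation}
where $C_n^+=\max\{C_n,0\}$. Both upper bounds come from this inequality.

\medskip
\begin{proof}[Proof of theorem \ref{main}]
Take $y$ for which lemma \ref{local} holds for all rational $\epsilon$ and all admissible rational $s$, with $b=p/(s+2)$. Then $q=ps/(s+2)$. Fix such an $s$, and let $r\le1/2$ and $n_0=(2r)^{-1/b}$.

For $1\le n\le n_0$ we use $C_n^+(\phi,\phi)\le\mu(B\cap T^{-n}B)$ and (\ref{short}). For $n>n_0$ we use $C_n^+(\phi,\phi)\le16r^{-2}\Phi_n(B)$ and (\ref{long}). Both $n_0^{1-q}$ and $r^{-2}n_0^{1-p}$ are constant multiples of $r^{s-(s+2)/p}$. Hence
\begin{equation}\label{sum}
\sum_{n=0}^{N-1}C_n^+(\phi,\phi)\le C\mu(B(y,5r))\,N^\epsilon\big(1+r^{s-(s+2)/p}+r^{-2}N^{1-p}\big).
\end{equation}

Put $r_j=10^{-j}$ and $m_j=\mu(B(y,r_j/2))$, so that $\mu(B(y,5r_j))=m_{j-1}$. Given $\delta,K>0$, call $j$ \emph{good} if $m_j\ge r_j^\delta$ and $m_{j-1}\le Km_j$. For good $j$ and $r=r_j$, inequalities (\ref{cheb}) and (\ref{sum}) give
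\[
\mu\{\tau_r>N\}\le CN^\epsilon r^{-\delta}\big(N^{-1}+r^{s-(s+2)/p}N^{-1}+r^{-2}N^{-p}\big).
\]
Take $N=\lceil r^{-\theta}\rceil$ with
\[
\theta>\Theta(s,\delta):=\max\Big\{\delta,\ \delta-s+\frac{s+2}{p},\ \frac{\delta+2}{p}\Big\}.
\]
If $\epsilon$ is small, the right side is bounded by a constant times a positive power of $r$. By the Borel-Cantelli lemma, almost every $x$ satisfies $\tau_{r_j}(x,y)\le\lceil r_j^{-\theta}\rceil$ for all large good $j$. It remains to find good indices.

Let $\delta>\ud$ and $K=10^\delta$. The sequence $10^{\delta j}m_j$ is unbounded. So at infinitely many indices it is at least $1$ and at least its preceding term, and these indices are good. Thus $\uR(x,y)\le\Theta(s,\delta)$ almost everywhere. Letting $s,\delta\to\ud$ gives the first bound.

Now let $\delta>\od$, so that $m_j\ge r_j^\delta$ for all large $j$. Given $\eta>0$, choose $K$ with $K^\eta>10^{\delta(1+\eta)}$. For large $j$ the interval $(j,(1+\eta)j]$ contains a good index, since otherwise
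\[
10^{-\delta(1+\eta)j}\le m_{j+\lfloor\eta j\rfloor}\le K^{-\lfloor\eta j\rfloor}.
\]
As $\tau_r$ is monotone in $r$, we get $\oR(x,y)\le(1+\eta)\Theta(s,\delta)$ almost everywhere. Letting $\eta\to0$, $s\to\ud$ and $\delta\to\od$ gives the second bound.

If $p\ge1+2/\ud$, the two maxima equal $\ud$ and $\od$, and theorem \ref{lower} gives equality.
\end{proof}

\begin{proof}[Proof of theorem \ref{every}]
There is nothing to prove if $d=\infty$. Suppose first that $d>0$ and take $0<s<d<\delta$. Then $\mu(B(y,\rho))\le C\rho^s$ for all $\rho$, and $a:=\int\phi\,d\mu\ge r^\delta$ for small $r$. Put $q=ps/(s+1)$. We claim that
\begin{equation}\label{two}
C_n^+(\phi,\phi)\le C\min\{a,n^{-q}\}\qquad(n\ge1).
\end{equation}
The bound by $a$ is clear. Let $\rho=n^{-p/(2s+2)}$, so that $\rho^{2s}=\rho^{-2}n^{-p}=n^{-q}$. If $\rho<r$, then $C_n^+(\phi,\phi)\le Cr^{-2}n^{-p}\le Cn^{-q}$. If $\rho\ge r$, then $\phi\le\psi:=\phi^y_{\rho,2\rho}$, and
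\[
C_n^+(\phi,\phi)\le\int\psi\circ T^n\,\psi\,d\mu\le C(\rho^{2s}+\rho^{-2}n^{-p}).
\]
This proves (\ref{two}).

For $0<t<\min\{1,q\}$ the minimum in (\ref{two}) is at most $a^{1-t/q}n^{-t}$. By (\ref{cheb}),
\[
\mu\{\tau_r>N\}\le Ca^{-1-t/q}N^{-t}.
\]
Take $N=\lceil r^{-\theta}\rceil$ with $\theta>\delta(1/t+1/q)$. The Borel-Cantelli lemma along $r=2^{-j}$ gives $\oR(x,y)\le\theta$ almost everywhere. Now let $t\to\min\{1,q\}$ and $s,\delta\to d$. Since $\delta/q\to(d+1)/p$, the bound tends to $\max\{d,\frac{d+1}{p}\}+\frac{d+1}{p}$, as required.

If $d=0$, use instead $C_n^+(\phi,\phi)\le C\min\{1,r^{-2}n^{-p}\}\le C(r^{-2/p}/n)^t$ for $0<t<\min\{1,p\}$. Then $\mu\{\tau_r>N\}\le Cr^{-2\delta}(r^{-2/p}/N)^t$ for every $\delta>0$, whence $\oR(x,y)\le2/p$ almost everywhere.
\end{proof}

\begin{remark}
If $bs>1$ and $p-2b>1$, the sets (\ref{En}) have summable measures, so almost every $x\in G$ satisfies $\dist(x,T^nx)\ge n^{-b}$ for all large $n$. Hence $\uR(x,x)\ge\ud_\mu(x)$ at almost every $x$ with $\od_\mu(x)<\infty$ and $p>1+2/\ud_\mu(x)$. This recurrence estimate is obtained in \cite{S,RS} under superpolynomial decay.
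\end{remark}

We close the section with the consequence of lemma \ref{local} for shrinking targets.

\begin{theorem}\label{sbc}
Let $X$ be a subset of a Euclidean space or of a compact Riemannian manifold, and assume decay of order $p$. Almost every $y$ has the following property. Suppose that for some $\kappa>0$
\begin{equation}\label{annulus}
p>1+\frac{2(1+\kappa)}{\ud_\mu(y)}\qquad\text{and}\qquad\lim_{r\to0}\frac{\mu(B(y,r+r^{1+\kappa}))}{\mu(B(y,r))}=1 .
\end{equation}
Then every nonincreasing sequence of balls $B_n=B(y,r_n)$ with $\sum\mu(B_n)=\infty$ satisfies
\[
\frac{\sum_{n=1}^N1_{B_n}(T^nx)}{\sum_{n=1}^N\mu(B_n)}\to1\qquad\text{for almost every }x.
\]
In particular, if $\mu$ is absolutely continuous on a $d$-dimensional manifold and $p>1+2/d$, this holds at almost every $y$.
\end{theorem}

\begin{proof}
The last assertion follows from the first. Indeed $\mu(B(y,r))\sim c(y)r^d$ with $c(y)>0$ at $\mu$-almost every $y$, so (\ref{annulus}) holds for small $\kappa$. If $r_n\not\to0$, the conclusion follows from the ergodic theorem, so assume that $r_n\to0$.

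Take $y$ with $\od_\mu(y)<\infty$ for which lemma \ref{local} holds for all admissible rational parameters. Choose them so that $s<\ud_\mu(y)$, $bs\ge1+\epsilon$ and $p-2b(1+\kappa)\ge1+\epsilon$. Then $q\ge1+\epsilon$. Write $m(t)=\mu(B(y,t))$, $t^+=t+t^{1+\kappa}$ and $\phi_t=\phi^y_{t,t^+}$. By (\ref{annulus}), $\int\phi_t\,d\mu\sim m(t)\sim m(t^+)$.

Fix $c>0$. For small $t'\le t$ and $n\ge c\,(t')^{-1/b}$ we have
\begin{equation}\label{cross}
|C_n(\phi_{t'},\phi_t)|\le Cn^{2b(1+\kappa)}\Phi_n(B(y,t^+)).
\end{equation}
By (\ref{long}), the sum of the right side over all $n\ge1$ is at most $Cm(t)$. Taking $t'=t$, and using (\ref{short}) for $n\le(2t^+)^{-1/b}$, we obtain
\begin{equation}\label{var}
\sum_{n\ge0}C_n^+(\phi_t,\phi_t)\le Cm(t).
\end{equation}

Fix $\beta>1$, and put $N_l=\lceil\beta^l\rceil$ and $I_l=[N_l,N_{l+1})\cap\mathbb N$. We only consider large $l$. Given a nonincreasing sequence $t_l\to0$, let $Z_l=\sum_{n\in I_l}\phi_{t_l}\circ T^n$ and $e_l=\int Z_l\,d\mu$. We claim that if $\sum e_l=\infty$, then
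\begin{equation}\label{slln}
\sum_{l\le L}Z_l\sim E_L:=\sum_{l\le L}e_l\qquad\text{almost everywhere.}
\end{equation}
Indices with $t_l<N_l^{-b}$ have $e_l\le CN_l^{-\epsilon}$. Their total contribution is finite almost everywhere, so we discard them. By (\ref{var}), $\Var Z_l\le Ce_l$, and hence $|\Cov(Z_l,Z_{l+1})|\le C(e_l+e_{l+1})$. If $l'\ge l+2$ is a retained index, $n\in I_l$ and $n'\in I_{l'}$, then $n'-n\ge cN_{l'}\ge c\,t_{l'}^{-1/b}$, with $c$ depending only on $\beta$. So (\ref{cross}) gives $\sum_{l'\ge l+2}|\Cov(Z_l,Z_{l'})|\le Ce_l$. Altogether
\[
\Var\sum_{l\le L}Z_l\le CE_L .
\]
For each $j$, select the first and the last $L$ with $j^2\le E_L<(j+1)^2$, if there are any. Chebyshev's inequality and the Borel-Cantelli lemma give (\ref{slln}) along the selected indices. Monotonicity then gives it along all indices.

First take $t_l=r_{N_l}$. Then $1_{B_n}\le\phi_{t_l}$ for $n\in I_l$, so $\sum e_l=\infty$, and $e_l\le(\beta+o(1))\sum_{n\in I_{l-1}}\mu(B_n)$. By (\ref{slln}), the upper limit of the ratio in the statement is at most $\beta$. Next define $t_l$ by $t_l^+=r_{N_{l+1}}$. Then $\phi_{t_l}\le1_{B_n}$ for $n\in I_l$, and $e_l\ge(\beta^{-1}-o(1))\sum_{n\in I_{l+1}}\mu(B_n)$. So the lower limit is at least $\beta^{-1}$. Let $\beta\to1$.
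\end{proof}

\section{Systems with the longest waiting times}\label{examples}

We now prove theorem \ref{sharp}. For (i) and (ii) we impose on long words a parity check which changes very slowly and which cannot be detected in shorter words. This makes some cylinders inaccessible for a long time, at a small cost in correlations.

\medskip
\begin{proof}[Proof of theorem \ref{sharp}, (i) and (ii)]
Put $\nu=1$ in case (i) and $\nu=2$ in case (ii). Let $Q$ be a large integer and
\[
\ell=\frac1p\Big(\big(\nu+\frac2d\big)\log Q-1\Big).
\]

\emph{The process.} Let $U_i\in\{1,\dots,Q\}$, $W_i\in\{0,1,\langle\,,\rangle\}$ and $\xi_i\in\mathbb Z/2$, for $i\in\mathbb Z$, be independent and uniform. For an integer $a\ge2$ let the \emph{marker} $\mathsf m_a$ be the word $\langle v\rangle$, where $v$ is the binary expansion of $a$. Its length is at most $\log_2a+3$. An interval of $a^6$ integers is a \emph{link of level} $a$ if the $W$-word on it begins and ends with $\mathsf m_a$. Each integer is an endpoint of at most one link.

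Call a finite word $u$ over $\{1,\dots,Q\}$ \emph{slow} as follows: in case (i) all words are slow, and in case (ii) only the words $11\cdots1$ are slow. For each word $u$ let $(H_i(u))_{i\in\mathbb Z}$ be a stationary chain of fair bits. At each step it is resampled with probability $e^{-\ell|u|}$ if $u$ is slow, and with probability $1$ otherwise. These chains are independent of each other and of $U,W,\xi$. Define
\[
V_{i'}=\begin{cases}\xi_i+H_i(U_i\cdots U_{i'})&\text{if $i'$ is the right endpoint of a link $[i,i']$},\\ \xi_{i'}&\text{otherwise.}\end{cases}
\]
Thus the \emph{parity} $V_i+V_{i'}$ of a link equals $H_i(U_i\cdots U_{i'})$. Moreover:

\smallskip\noindent
$(*)$ Given $U,W,H$, the restriction of $V$ to a finite set $I$ is uniform among the configurations having the prescribed parity on each link with both endpoints in $I$.
\smallskip

Let $X$ be the one-sided full shift on the $8Q$ symbols $(U,W,V)$, let $T$ be the shift map, and let $\mu$ be the law of $(U_i,W_i,V_i)_{i\ge0}$. Let $h$ be the entropy of $\mu$ in case (i), and $h=\log8Q$ in case (ii). In both cases $\log Q\le h\le\log8Q$. Put $\theta=h/d$ and $\dist(x,x')=\exp(-\theta\min\{i:x_i\ne x'_i\})$. Then
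\begin{equation}\label{param}
p\ell<\nu\log Q+2\theta,\qquad\lim_{Q\to\infty}\frac{\ell}{\theta}=\frac{\nu d+2}{p}.
\end{equation}

\emph{Correlations.} Let $I=[0,J)$ and $I'=[n,n+J')$ with $J,J'\le n/4$. We claim that the total variation distance between the joint law of the process on $I,I'$ and the product of its two marginals is at most
\begin{equation}\label{tv}
JJ'\sum_{k\le\min\{J,J'\}}Q^{-\nu k}\exp\big(-\tfrac n2e^{-\ell k}\big)+n^2Q^{-n/2}.
\end{equation}
Condition on $U,W$. A link with both endpoints in $I\cup I'$ lies in $I$, lies in $I'$, or crosses from $I$ to $I'$. Crossing links have length greater than $3n/4$, so they are longer than the other two kinds. Two given distinct intervals of length $k$ carry the same $U$-word with probability $Q^{-k}$. Hence, outside an event of probability at most $n^2Q^{-n/2}$, the crossing links carry distinct words. Their parities are then independent fair bits, independent of the other parities, and so they impose no constraint in $(*)$.

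Suppose that a slow word $u$ of length $k$ occurs in both $I$ and $I'$. Replace its chain on $I'$ by an independent copy. This changes the conditional law by at most the probability that there is no resampling between $I$ and $I'$, which is at most $\exp(-\frac n2e^{-\ell k})$. The expected number of such words of length $k$ is at most $JJ'Q^{-\nu k}$. After these replacements, $V|_I$ and $V|_{I'}$ are conditionally independent. Their conditional laws depend only on $(U,W)|_I$ and on $(U,W)|_{I'}$ respectively. The resulting law is therefore the product law, which proves (\ref{tv}).

Let $\|\phi\|,\|\psi\|\le1$. Taking successive conditional expectations, write $\phi$ as a constant plus $\sum_{J\ge1}\phi_J$, where $\phi_J$ depends on the first $J$ symbols and $|\phi_J|\le e^{-\theta(J-1)}$. Do the same for $\psi$. The pairs with $\max\{J,J'\}>n/4$ contribute an exponentially small amount to $C_n(\phi,\psi)$. For the other pairs use (\ref{tv}) and $e^{-z}\le Cz^{-p}$. We obtain
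\[
|C_n(\phi,\psi)|\le Cn^{-p}\Big(1+\sum_{k\ge1}k^2e^{-(2\theta+\nu\log Q-p\ell)k}\Big).
\]
The series converges by (\ref{param}), so the system has decay of order $p$.

\emph{Hitting times.} Call $y\in X$ \emph{rich} if, for every large $a$, it contains a link of level $a$ which starts in $[0,a^5]$ and carries a slow $U$-word. We show that $\uR(x,y)\ge\ell/\theta$ for every rich $y$ and almost every $x$.

Fix a small $\eta>0$. For large $J$ put $A=\lfloor J^{1/6}\rfloor-1$. The chosen links of $y$ with levels in $(A-\sqrt A,A]$ lie in $[0,J)$. There are at least $\sqrt A$ of them, and their lengths are distinct and at least $(1-\eta)J$. Let $N=\lfloor e^{\ell(1-2\eta)J}\rfloor$. Suppose that $T^nx$ agrees with $y$ on $[0,J)$ for some $n\le N$. Then each of the corresponding chains used to generate $x$ takes a value prescribed by $y$ at some time in $[0,N+J]$. For one chain this has probability at most
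\[
\tfrac12+(N+J)e^{-\ell(1-\eta)J}\le\tfrac34 .
\]
The chains are independent, so the whole event has probability at most $(3/4)^{\sqrt A}$, which is summable in $J$. Cylinders of length $J$ are balls of radius $e^{-\theta(J-1)}$. The Borel-Cantelli lemma, followed by $\eta\to0$, proves the claim.

\emph{The targets.} In case (i), choose starting points in $[0,a^5]$ at spacing $\lceil\log_2a+3\rceil$. The events that a link of level $a$ starts at these points are independent, and each has probability at least $4^{-6}a^{-4}$. The probability that none occurs is summable in $a$, so almost every $y$ is rich. The system is ergodic, and the Shannon-McMillan-Breiman theorem gives $d_\mu(y)=h/\theta=d$ almost everywhere.

In case (ii), define $y$ by $U\equiv1$, $V\equiv0$ and the following $W$. For each large $a$ in turn, place two copies of $\mathsf m_a$, disjoint from the earlier markers, so as to form a link of level $a$ starting in $[0,a^5]$. This is possible because the earlier markers exclude only $O(a\log a)$ starting points. Fill the remaining positions with $0$. Then $y$ is rich and has at most one link of each level. The parities assigned by the process to these links are independent fair bits. By $(*)$, the cylinder of length $J$ around $y$ has measure $(8Q)^{-J}$, so $d_\mu(y)=d$.

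In both cases we conclude from (\ref{param}) by taking $Q$ large.
\end{proof}

Part (iii) needs another mechanism, since its bound exceeds $d$ for every $p$. We let the orbit enter a small ball rarely and then stay there for a long time. Such traps create correlations that are too large at coarse scales, and the next lemma cancels these exactly. Put $\alpha=1/d$ and $\gamma=(1+\alpha)/p$, so that $\gamma\le1$. Give distinct nonnegative integers $i,i'$ the distance $2^{-\alpha\min\{i,i'\}}$.

\begin{lemma}\label{trap}
For every even $t\ge10$ there are a stationary, irreducible, aperiodic Markov chain $(\omega_n)$ with finitely many states and a function $\Gamma$ with values in $\{0,\dots,t+1\}$ such that $Y_n=\Gamma(\omega_n)$ satisfies:
\begin{enumerate}
\item[(a)] $P(Y_0\ge i)=2^{-i}$ for $0\le i\le t$, and $P(Y_0=t+1)=t^{-3}/(2^t+1)$;
\item[(b)] $|\Cov(\phi(Y_k),\psi(Y_0))|\le Ck^{-p}$ for all $k\ge1$ and all $1$-Lipschitz $\phi,\psi$, with $C$ independent of $t$;
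\item[(c)] $P\big(Y_n=t+1\text{ for some }1\le n\le2^{(1+\gamma)t}\big)\le4t^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the law on $\{0,\dots,t\}$ with $\pi([i,t])=2^{-i}$, and let $\pi_i$ be $\pi$ conditioned on $[i,t]$. Define the signed measures
\[
f_j=\pi_j-\pi_{j-1}\quad(1\le j\le t),\qquad g_j=\pi_{t-j}-\pi_j\quad(0\le j\le t/2).
\]
They satisfy $|f_j|\le2^{j-1}\pi$ and $-2^j\pi\le g_j\le2^{t-j}\pi$. Write $\sigma^2$ for $\sigma\otimes\sigma$.

We first build a random block of $L=2^{\lfloor\gamma t\rfloor+1}$ sites, each with law $\pi$. By the \emph{covariance} of two distinct sites we mean their joint law minus $\pi\otimes\pi$. Suppose that $\sigma$ has total mass zero and $-A\pi\le\sigma\le A'\pi$. Choose the law $\pi+\sigma/A$ with probability $A/(A+A')$, and the law $\pi-\sigma/A'$ otherwise. Then sample all sites independently from the chosen law. This gives marginals $\pi$ and covariance $\sigma^2/(AA')$. We use the following types of block, where $1\le j\le t/2$.

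\smallskip
\emph{Type $0$.} Take $\sigma=g_0$, $A=1$, $A'=2^t$. The covariance is $2^{-t}g_0^2$. In the first alternative every site equals $t$, and we call the block a \emph{trap}.

\emph{Type $\mathrm A_j$.} Take $\sigma=g_j-tf_j$, $A=t2^j$, $A'=t2^{t-j}$. The covariance is $t^{-2}2^{-t}(g_j-tf_j)^2$.

\emph{Type $\mathrm B_j$.} Cut the block into $M_j$ pieces of length $2^{\lfloor2\gamma j\rfloor}$. The number $M_j$ is even, and $M_j\le4\cdot2^{t-2j}$ because $\gamma\le1$. Give the sign $+$ to a uniformly chosen half of the pieces, and the sign $-$ to the rest. Sample the sites independently from $\pi\pm2^{-j}f_j$, according to the sign of their piece. The covariance is $4^{-j}f_j^2$ within a piece and $-4^{-j}f_j^2/(M_j-1)$ between pieces.
\smallskip

Let $w_j=(1+1/t)^j$, so that $w_j\le2$ for $j\le t/2$. Choose the types $0$, $\mathrm A_j$, $\mathrm B_j$ with respective probabilities
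\[
t^{-3},\qquad t^{-2}w_{j-1},\qquad t^{-3}(t+1)w_{j-1}2^{2j-t}(M_j-1).
\]
Their total is at most $t^{-3}+t^{-1}+4(t+1)t^{-2}<1$. With the remaining probability use independent sites. The covariance of two sites at distance $k\ge1$ is then
\begin{equation}\label{cov}
t^{-3}2^{-t}\Delta+\sum_{j:\,2^{2\gamma j}>k}c_j4^{-j}f_j^2,
\end{equation}
where $0\le c_j\le2$, with $c_j=0$ unless the sites lie in one piece of type $\mathrm B_j$, and
\[
\Delta=g_0^2+\sum_{j=1}^{t/2}w_{j-1}\Big(\frac1t(g_j-tf_j)^2-(t+1)f_j^2\Big).
\]
The expression in large parentheses equals $(1+1/t)g_j^2-(g_j+f_j)^2$. Also $g_{t/2}=0$ and $g_{j-1}=g_j+f_j+f_{t-j+1}$. Therefore
\begin{align*}
\Delta&=\sum_{j=1}^{t/2}w_{j-1}\big(g_{j-1}^2-(g_j+f_j)^2\big)\\
&=\sum_{j=1}^{t/2}w_{j-1}\big(f_{t-j+1}\otimes g_{j-1}+(g_j+f_j)\otimes f_{t-j+1}\big).
\end{align*}
A difference of two probability measures on $[i,t]$ integrates a $1$-Lipschitz function to at most $2^{-\alpha i}$ in absolute value. This applies to $f_{t-j+1}$ with $i=t-j$, and to $g_{j-1}$, $g_j+f_j$, $f_j$ with $i=j-1$. Hence the integral of $\phi\otimes\psi$ against (\ref{cov}) has absolute value at most
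\[
C2^{-(1+\alpha)t}+C\sum_{j:\,2^{2\gamma j}>k}2^{-2(1+\alpha)j}\le Ck^{-p},
\]
because $1+\alpha=\gamma p$ and $k<L\le2\cdot2^{\gamma t}$.

Now relabel all sites of a trap by $t+1$. We may assume that $|\phi|,|\psi|\le1$. The relabelling changes their values by at most $2^{-\alpha t}$, on an event of probability at most $2^{-t}$. So it changes their covariance by at most $C2^{-(1+\alpha)t}\le Ck^{-p}$. Each site now has the law in (a).

With probability $1/2$, append to the block one independent site with this same law. Concatenate independent copies of the extended block and take the stationary version. Let $\omega_n$ record the current extended block and the position in it. This chain is irreducible, and it is aperiodic because both lengths $L$ and $L+1$ occur. Given the cut points, all sites have the same law, and sites which are not in a common original block are independent. This proves (a) and (b). Finally, the time interval in (c) meets at most $2^t+2$ extended blocks. Each contains the value $t+1$ with probability at most $2t^{-3}/(2^t+1)$, which proves (c).
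\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}, (iii)]
Let $t_l=(l+3)!$, $S_0=0$ and $S_l=t_1+\dots+t_l$. Let $(\Omega_l,\mu_l)$ be the two-sided shift of admissible paths of the chain in lemma \ref{trap} with $t=t_l$. Let $\Gamma_l$ be its observable at time $0$. For distinct $\omega,\omega'\in\Omega_l$ put
\[
\dist_l(\omega,\omega')=\begin{cases}2^{-\alpha(S_{l-1}+\min\{\Gamma_l(\omega),\Gamma_l(\omega')\})}&\text{if }\Gamma_l(\omega)\ne\Gamma_l(\omega'),\\ \epsilon_{l,n}&\text{otherwise,}\end{cases}
\]
where $n=\min\{|i|:\omega_i\ne\omega'_i\}$. The positive numbers $\epsilon_{l,n}\le2^{-\alpha S_l}$ decrease to $0$ in $n$ and will be chosen very small. This defines an ultrametric. Let $X=\prod_l\Omega_l$ with the distance $\sup_l\dist_l$, the product measure $\mu$ and the product $T$ of the shifts. Then $X$ is compact and $T$ is a homeomorphism.

\emph{Correlations.} Let $\phi$ be $1$-Lipschitz on $\Omega_l$. Condition successively on $\Gamma_l$, on $\omega_0$, on $\omega_{[-1,1]}$, and so on. This gives $\phi=\phi^*+\sum_{n\ge0}\phi_n$, where $\phi^*$ is a $2^{-\alpha S_{l-1}}$-Lipschitz function of $\Gamma_l$, while $\phi_n$ depends on $\omega_{[-n,n]}$ and $|\phi_n|\le\epsilon_{l,n}$. After subtracting a constant, $|\phi^*|\le1$.

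The chain mixes exponentially. So two functions bounded by $1$, depending on the coordinates in $[-n,n]$ and $[-n',n']$, have correlation at time $k$ at most $D_l(1+n)^p(1+n')^pk^{-p}$, for some constant $D_l$. Choose the $\epsilon_{l,n}$ so that $\sum_n(1+n)^p\epsilon_{l,n}$ is small enough in terms of $D_l$. Using lemma \ref{trap}(b) for the terms $\phi^*,\psi^*$, we get for $1$-Lipschitz $\phi,\psi$ on $\Omega_l$
\begin{equation}\label{factor}
|C_k(\phi,\psi)|\le(C2^{-2\alpha S_{l-1}}+2^{-l})k^{-p}.
\end{equation}
Now let $\phi,\psi$ be $1$-Lipschitz on $X$. In $\int\phi(T^kx)\psi(x)\,d\mu$, replace the coordinates of the argument of $\psi$ by independent copies, one factor at a time. Conditionally on the other coordinates, the $l$-th replacement changes the integral by a correlation bounded by (\ref{factor}). By continuity the integrals converge to $\int\phi\,d\mu\int\psi\,d\mu$. The coefficients in (\ref{factor}) are summable, so the system has decay of order $p$.

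\emph{Dimension.} Choose $y=(y^l)$ with $\Gamma_l(y^l)=t_l+1$ for all $l$. Let $r=2^{-\alpha j}$, where $j$ is an integer with $S_{l-1}\le j<S_l$. The ball $B(y,r)$ is a product set described by two groups of conditions. The first group is
\[
\Gamma_i=t_i+1\quad(i<l),\qquad\Gamma_l>j-S_{l-1}.
\]
By lemma \ref{trap}(a) it has probability $2^{-j+o(j)}$, since $\sum_{i<l}\log t_i=o(S_{l-1})$.

The second group requires, for each $i$ with $\epsilon_{i,0}\ge r$, agreement with $y^i$ on $[-n_i,n_i]$, where $n_i=\max\{n:\epsilon_{i,n}\ge r\}$. There is $c_i\in(0,1)$ such that every admissible cylinder of $\Omega_i$ on $[-n,n]$ has measure at least $c_i^{n+1}$. We require in addition that $\epsilon_{i,n}\le c_i^{2^i(n+1)^2}$. Then the second group reduces the measure by a factor no smaller than
\[
\prod_ic_i^{n_i+1}\ge r^{\sum_i2^{-i}/(n_i+1)}=r^{o(1)},
\]
because each $n_i$ tends to infinity as $r\to0$. Hence $d_\mu(y)=1/\alpha=d$.

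\emph{Hitting times.} The ball $B(y,2^{-\alpha S_l})$ is contained in $\{\Gamma_l=t_l+1\}$. By lemma \ref{trap}(c) and the Borel-Cantelli lemma, for almost every $x$ its hitting time exceeds $2^{(1+\gamma)t_l}$ for all large $l$. Since $t_l/S_l\to1$,
\[
\oR(x,y)\ge\frac{1+\gamma}{\alpha}=d+\frac{d+1}{p}.
\]
Theorem \ref{every} gives the reverse inequality.
\end{proof}

\end{document}
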